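\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\cd{\mathrm{cd}}
\def\dd{\mathrm{dd}}
\def\JM{\mathbf{JM}}
\def\cof{\operatorname{cf}}
\def\supp{\operatorname{supp}}
\def\dom{\operatorname{dom}}
\def\Hom{\operatorname{Hom}}
\def\res{{\restriction}}

\begin{document}

\title[Density Spectra of Locally Compact Groups]{Density Spectra of Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set $\dd^*(G)$ of densities of dense subgroups for every
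infinite locally compact group $G$. It is the interval $[d(G),\varphi(G)]$,
where $\varphi(G)$ is the least weight of a quotient of $G$ by a compact
normal subgroup having no proper closed supplement. We give sharp bounds for
$\varphi(G)$ and compute it for abelian and for almost connected groups. The
compact case recovers a theorem of Peng and Zhou in a stronger form: every
uncountable cardinal in $[d(G),w(G)]$ is the density of a proper dense
$\omega$-bounded subgroup.

Peng and Zhou also asked whether the densities of the infinite closed
subgroups of a countably compact group of countable tightness form an
interval. We show that this is independent of $\mathbf{ZFC}$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A dense subgroup of a topological group $G$ may have larger density than $G$.
The possible values form the \emph{density spectrum of dense subgroups}
\[
\dd^*(G)=\{d(H):H\leq G\text{ is dense}\}\subseteq[d(G),w(G)].
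\]
As in \cite{PZ}, we say that $G$ has property $\JM^*$ when this inclusion is
an equality.

Juh\'asz and van Mill \cite{JvM} showed that the dense \emph{subspaces} of a
locally compact group realize all of $[d(G),w(G)]$. For subgroups,
Peng \cite{Peng} realized the value $w(G)$ in compact abelian groups, in
compact connected groups, and in connected locally compact groups of weight
above $\mathfrak c$. He also found non-metrizable locally compact groups, one
abelian and one connected, with $\dd^*(G)=\{\omega\}$. Peng and Zhou
\cite[Theorem~A]{PZ} then established $\JM^*$ for all compact groups. These
results do not say which locally compact groups have $\JM^*$, nor whether the
spectrum of such a group is an interval or has a largest element. The
following invariant answers all three questions.

\begin{definition}
A compact normal subgroup $N$ of a topological group $G$ is
\emph{superfluous} if $G$ is the only closed subgroup $M$ with $MN=G$. The
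\emph{Frattini weight} of $G$ is
\[
\varphi(G)=\min\{w(G/N):N\text{ is a superfluous subgroup of }G\}.
\]
\end{definition}

In a profinite group, the Frattini subgroup is the largest superfluous
subgroup. The circle group shows that a largest one need not exist in general.

Recall that a group is \emph{feathered} if it contains a non-empty compact set
with a countable base of neighbourhoods. All locally compact groups, and
indeed all \v Cech-complete groups, are feathered. We write $\ell(G)$ for the
least infinite cardinal $\lambda$ such that $G$ is covered by $\lambda$
translates of each identity neighbourhood. For locally compact $G$, this is
the least infinite number of compact sets covering $G$.

\begin{thmA}\label{ThA}
Let $G$ be an infinite locally compact group or, more generally, an infinite
feathered group. Then
\[
\dd^*(G)=[d(G),\varphi(G)].
\]
Moreover, a cardinal $\kappa>\ell(G)$ satisfies $\kappa\leq\varphi(G)$ if and
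only if there are $\kappa$ compact $G$-spaces, each with at least two points,
on whose product the diagonal action of $G$ is transitive.
\end{thmA}

Thus $G$ has $\JM^*$ exactly when $\varphi(G)=w(G)$, and all its dense
subgroups are separable exactly when it has a superfluous subgroup with second
countable quotient. Our second theorem computes the upper endpoint.

\begin{thmA}\label{ThB}
Let $G$ be an infinite locally compact group.
\begin{enumerate}
\item[(a)] We have
$\ell(G)\leq\varphi(G)\leq w(G)\leq\varphi(G)^{\ell(G)}$.
Conversely, any infinite cardinals $\lambda\leq\mu\leq\nu\leq\mu^\lambda$ are
the values of $\ell$, $\varphi$ and $w$ for some locally compact group.
\item[(b)] If $G$ is compact, then $\varphi(G)=w(G)$.
\item[(c)] If $G/G_0$ is compact, then $w(G)\leq\varphi(G)\cdot\mathfrak c$ and
\[
\varphi(G)=w(G/Z),\qquad\text{where }Z=Z(G_0)\cap\overline{[G_0,G_0]}.
\]
\item[(d)] If $G$ is abelian, then
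\[
\varphi(G)=\ell(G)\cdot w(G_0)\cdot\sup_{p\text{ prime}}w(G/\overline{pG}).
\]
\end{enumerate}
\end{thmA}

Theorems~\ref{ThA} and~\ref{ThB} contain the positive results on subgroups
quoted above, and their proofs do not use those results. Both \cite{Peng} and
\cite{PZ} exploit finite-support subgroups of products of groups. We keep this
device, but apply it to products of \emph{coset spaces}, which can be
constructed without any structure theory. Passing from finite to countable
supports then improves the compact case itself.

\begin{thmA}\label{ThC}
Let $G$ be a compact group. Every uncountable $\kappa\in[d(G),w(G)]$ is the
density of a proper dense $\omega$-bounded subgroup of $G$. In particular,
every non-metrizable compact group has a proper dense $\omega$-bounded
subgroup.
\end{thmA}

The value $\omega$ has to be excluded, since a separable $\omega$-bounded group
is compact. Itzkowitz and Shakhmatov proved the last assertion for abelian and
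for connected groups. For arbitrary non-metrizable compact groups, proper
dense countably compact subgroups were known to exist under
$2^{\omega_1}>\mathfrak c$; see \cite{IS} and the accounts in \cite{CvM,DS}.
We know of no earlier $\mathbf{ZFC}$ proof of the general statement.

The last part of the paper deals with the spectrum
\[
\cd(G)=\{d(H):H\leq G\text{ is infinite and closed}\}.
\]
Under Shelah's Strong Hypothesis, this is an interval for every
$\omega$-bounded group of countable tightness \cite[Theorem~C]{PZ}. The first
half of \cite[Question~3.19]{PZ} asks whether it is an interval for every
countably compact group of countable tightness.

\begin{thmA}\label{ThD}
Let $\kappa$ be an uncountable regular cardinal with $\kappa^\omega=\kappa$.
After adding $\kappa$ Cohen reals, so that $\mathfrak c=\kappa$, there are
countably compact Boolean groups $G\leq E$ such that
\begin{enumerate}
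\item[(a)] $G$ has countable tightness, and $\cd(G)$ consists exactly of the
regular infinite cardinals not exceeding $\mathfrak c$;
\item[(b)] $\dd^*(E)=\{\omega,\mathfrak c\}$.
\end{enumerate}
\end{thmA}

For $\kappa>\aleph_\omega$, part (a) gives a negative answer. The answer is
positive under $\mathbf{GCH}$ (Proposition~\ref{gch}), so the question is
independent of $\mathbf{ZFC}$. Part (b) shows that, consistently, $\dd^*$ need
not be an interval for countably compact groups. The second half of the
question asks for a $\mathbf{ZFC}$ proof in the $\omega$-bounded case; we do
not settle it.

\subsection{Notation and Terminology}

All spaces and groups are Hausdorff, and intervals are intervals of cardinals.
The density $d$, the weight $w$ and the character $\chi$ are understood to be at
least $\omega$. We write $G_0$ for the identity component and $Z(G)$ for the
centre of $G$. A space is \emph{$\omega$-bounded} if its countable subsets have
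compact closures.

We use the following standard facts; see \cite{AT,Eng,HR}. Every topological
group satisfies $\ell(G)\leq d(G)$, $w(G)=\ell(G)\cdot\chi(G)$ and
$w(G)\leq2^{d(G)}$. Also, $w(G)=w(H)\cdot w(G/H)$ for each closed subgroup $H$.
A compact group of weight at most $2^\lambda$ has density at most $\lambda$.
Consequently,
\begin{equation}\label{dN}
d(N)\leq d(G)\quad\text{for every compact subgroup }N\leq G.
\end{equation}
In locally compact spaces, character and pseudocharacter agree. For a locally
compact abelian group $G$, we denote the dual group by $\widehat G$ and
annihilators by ${}^\perp$. Recall that $w(\widehat G)=w(G)$.

\subsection{Some Lemmas}

The first lemma is a familiar variant of the Kakutani--Kodaira theorem.

\begin{lemma}\label{small}
Each identity neighbourhood $U$ of a feathered group $G$ contains a compact
normal subgroup $N$ with $w(G/N)\leq\ell(G)$.
\end{lemma}

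\begin{proof}
Put $\lambda=\ell(G)$ and fix a compact set $C\ni e$ with a countable base of
open neighbourhoods. Given an identity neighbourhood $V$, take a symmetric one
$W$ with $W^3\subseteq V$, and write $G=WD$ with $|D|\leq\lambda$. If $d\in D$
and $g\in Wd$, then $g(d^{-1}Wd)g^{-1}\subseteq V$.

By closing off, we therefore obtain a family $\mathcal V$ of at most $\lambda$
open identity neighbourhoods with the following properties. It contains the
interior of $U$ and the chosen base at $C$, and it is closed under finite
intersections. For all $V\in\mathcal V$ and $g\in G$, some $W\in\mathcal V$
satisfies $WW^{-1}\cup gWg^{-1}\subseteq V$. Then
$N=\bigcap\mathcal V=\bigcap_{V\in\mathcal V}\overline V$ is a closed normal
subgroup contained in $U\cap C$.

Let $O\supseteq N$ be open. By compactness, $\overline V\cap C\subseteq O$ for
some $V\in\mathcal V$. The neighbourhood $O\cup(G\setminus\overline V)$ of $C$
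contains some $V'\in\mathcal V$, and then $V\cap V'\subseteq O$. Hence
$\chi(G/N)\leq\lambda$, and so $w(G/N)\leq\lambda$.
\end{proof}

\begin{lemma}\label{inter}
Let $N_i$, $i\in I$, be closed normal subgroups of $G$, at least one of them
compact. Then $w(G/\bigcap_iN_i)\leq|I|\cdot\sup_iw(G/N_i)$.
\end{lemma}

\begin{proof}
One coordinate of the map $G\to\prod_iG/N_i$ is perfect, so the map is perfect
\cite[Section~3.7]{Eng}. It therefore induces an embedding of
$G/\bigcap_iN_i$.
\end{proof}

Part (c) of the next lemma is the topological form of Gasch\"utz's classical
observation that central elements of the commutator subgroup are
non-generators.

\begin{lemma}\label{super}
Let $G$ be a topological group.
\begin{enumerate}
\item[(a)] Every dense subgroup $H$ satisfies $d(H)\leq\varphi(G)$.
\item[(b)] $\varphi(G/P)\leq\varphi(G)$ for every closed normal subgroup $P$.
\item[(c)] If $L\leq G$, then every compact normal subgroup $N$ of $G$
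contained in $Z(L)\cap\overline{[L,L]}$ is superfluous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ be superfluous. Choose a subgroup $S\leq H$ with
$|S|\leq w(G/N)$ and with dense image in $G/N$. The subgroup $\overline SN$ is
dense, and it is closed because $N$ is compact. So $\overline SN=G$, whence
$\overline S=G$.

(b) If $N$ is superfluous in $G$, then $NP/P$ is superfluous in $G/P$, and
$w(G/NP)\leq w(G/N)$.

(c) Suppose that $M$ is closed and $MN=G$. Then $L=(M\cap L)N$. As $N$ is
central in $L$, we get $[L,L]\leq M$. Thus $N\leq M$ and $M=G$.
\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{s2}

Throughout this section, $G$ is an infinite feathered group.

\subsection{Independent Families of Closed Subgroups}

The following construction is the main step. It is an analogue of the
coindependent families that define the dual Goldie dimension of a module
\cite{GP}.

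\begin{proposition}\label{indep}
Let $\ell(G)<\kappa\leq\varphi(G)$. There are proper closed subgroups
$M_\alpha$, $\alpha<\kappa$, and compact normal subgroups $K$ and $N$ of $G$
such that
\begin{enumerate}
\item[(i)] $N\leq\bigcap_{\alpha<\kappa}M_\alpha$ and $w(G/N)\leq\kappa$;
\item[(ii)] $K$ acts transitively on $\prod_{\alpha<\kappa}G/M_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the $M_\alpha$ together with a decreasing chain
$(N_\alpha)_{\alpha\leq\kappa}$ of compact normal subgroups, so that
\[
w(G/N_\alpha)\leq\ell(G)+|\alpha|,\qquad
N_\alpha M_\alpha=G,\qquad N_{\alpha+1}\leq M_\alpha.
\]
Lemma~\ref{small} provides $N_0$. At limit stages we take intersections, and
Lemma~\ref{inter} gives the weight estimate.

Suppose that $N_\alpha$ is defined and $\alpha<\kappa$. Since
$w(G/N_\alpha)<\kappa\leq\varphi(G)$, the subgroup $N_\alpha$ is not
superfluous. Choose a proper closed subgroup $M$ with $MN_\alpha=G$, and a
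point $g\notin M$. By Lemma~\ref{small}, there is a compact normal subgroup
$P\subseteq G\setminus Mg$ with $w(G/P)\leq\ell(G)$. Put $M_\alpha=MP$ and
$N_{\alpha+1}=N_\alpha\cap P$. The subgroup $M_\alpha$ is closed and omits $g$,
so all requirements hold.

Let $K=N_0$ and $N=N_\kappa$. Then (i) is clear. For (ii), we must show that
$K\cap\bigcap_{\alpha<\kappa}g_\alpha M_\alpha\neq\emptyset$ for any elements
$g_\alpha\in G$. As $K$ is compact, it suffices to consider finitely many
indices, and we use induction on their number. Let $F\subseteq\alpha<\kappa$ be
finite, and suppose that $k\in K\cap\bigcap_{\beta\in F}g_\beta M_\beta$. Since
$N_\alpha M_\alpha=G$, there is $u\in N_\alpha$ with $ku\in g_\alpha M_\alpha$.
For $\beta\in F$ we have $u\in N_{\beta+1}\leq M_\beta$, so
$ku\in g_\beta M_\beta$ as well. Since $ku\in K$, the induction is complete.
\end{proof}

\subsection{Subgroups Defined by Supports}

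Given the family in Proposition~\ref{indep}, put
$\supp(g)=\{\alpha<\kappa:g\notin M_\alpha\}$ for $g\in G$. Since
$\supp(gh^{-1})\subseteq\supp(g)\cup\supp(h)$, the sets
\[
H_\sigma=\{g:\supp(g)\text{ is finite}\},\qquad
H_\Sigma=\{g:\supp(g)\text{ is countable}\}
\]
are subgroups of $G$.

\begin{proposition}\label{supports}
Both $H_\sigma$ and $H_\Sigma$ are proper dense subgroups of density
$\kappa\cdot d(G)$. The closure in $G$ of a countable subset of $H_\Sigma$ is
contained in $H_\Sigma$.
\end{proposition}

\begin{proof}
Let $X=\prod_{\alpha<\kappa}G/M_\alpha$ and $M=\bigcap_{\alpha<\kappa}M_\alpha$.
By (ii), the map $q\colon G\to X$, $q(g)=(gM_\alpha)_\alpha$, is onto and
$G=KM$. Thus $G/M$ is compact, and the induced continuous bijection $G/M\to X$
is a homeomorphism. In particular, $q$ is open. The points of $X$ which differ
from $q(e)$ in finitely many coordinates form a dense set, so its preimage
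$H_\sigma$ is dense in $G$. Since $q$ is onto, some element has support
$\kappa$. As $\kappa$ is uncountable, $H_\Sigma\neq G$.

Let $H$ be either subgroup. Being dense, it satisfies $d(H)\geq d(G)$. If
$A\subseteq H$ and $|A|<\kappa$, the supports of the members of $A$ do not
cover $\kappa$. Then $A$ lies in one of the proper closed subgroups $M_\alpha$
and is not dense. Hence $d(H)\geq\kappa$.

For the upper bound, choose $S\subseteq H$ with $|S|\leq\kappa$ and with dense
image in $G/N$. By \eqref{dN}, the subgroup $N\leq H$ has a dense subset $T$
with $|T|\leq d(G)$. The closure of $ST$ contains the dense set $SN$, so
$d(H)\leq\kappa\cdot d(G)$.

Finally, let $A\subseteq H_\Sigma$ be countable and put
$C=\bigcup_{g\in A}\supp(g)$. Then
$\overline A\subseteq\bigcap_{\alpha\notin C}M_\alpha\subseteq H_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Lemma~\ref{super}(a) gives $\dd^*(G)\subseteq[d(G),\varphi(G)]$. The value $d(G)$
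is attained by $G$. If $d(G)<\kappa\leq\varphi(G)$, then $\kappa>\ell(G)$, and
$H_\sigma$ is a dense subgroup of density $\kappa$.

In the second assertion, necessity follows from Proposition~\ref{indep}(ii).
Conversely, let $G$ act transitively on $\prod_{i<\kappa}X_i$, where each $X_i$
is a compact $G$-space with at least two points. Fix points $x_i\in X_i$ and a
superfluous subgroup $N$. The stabilizer of $x_i$ is a proper closed subgroup,
so its product with $N$ is not $G$. Thus $N$ is not transitive on $X_i$, and
the compact Hausdorff orbit space $X_i/N$ has at least two points. The map
\[
G/N\longrightarrow\prod_{i<\kappa}X_i/N,\qquad gN\longmapsto(Ngx_i)_i,
\]
is continuous and onto. Its range is compact and has weight at least $\kappa$.
Weight and network weight agree for compact spaces, so $\kappa\leq w(G/N)$.
\end{proof}

\section{Proofs of Theorems \ref{ThB} and \ref{ThC}}\label{s3}

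\subsection{The Weight of a Superfluous Extension}

A single closing-off argument gives all the upper bounds for $w(G)$. It uses
the fact that a compact Lie group has only countably many conjugacy classes of
closed subgroups \cite[1.7.27]{Pal}. It also uses the Gleason--Yamabe theorem
\cite{MZ}: if $G$ is locally compact and $G/G_0$ is compact, then every
identity neighbourhood contains a compact normal subgroup with Lie quotient.

\begin{proposition}\label{bound}
Let $N$ be a superfluous subgroup of a locally compact group $G$. Put
$\mu=w(G/N)$ and $\lambda=\ell(G)$. Then $w(G)\leq\theta$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $G$ is compact and $\theta=\mu$;
\item[(ii)] $G/G_0$ is compact and $\theta=\mu\cdot\mathfrak c$;
\item[(iii)] $G$ is arbitrary and $\theta=\mu^\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (i) and (ii), where $\lambda=\omega$, let $\mathcal N$ be the family of
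compact normal subgroups with Lie quotient, and put $\eta=\omega$. In case
(iii), let $\mathcal N$ consist of the compact normal subgroups $P$ with
$w(G/P)\leq\lambda$, and put $\eta=\lambda^+$. In every case $\eta\leq\theta$,
each identity neighbourhood contains a member of $\mathcal N$, and a compact
normal subgroup containing a member of $\mathcal N$ belongs to $\mathcal N$.
We first record three facts.

\smallskip
(1) \emph{There is a set $\mathcal U$ of at most $\theta$ topological groups
such that every member of $\mathcal N$ is the kernel of a continuous
homomorphism into some $U\in\mathcal U$, and such that $U\times G/P$ has at most
$\theta$ conjugacy classes of closed subgroups whenever $U\in\mathcal U$ and
$P\in\mathcal N$.}

In case (i), take the unitary groups $\mathrm U(n)$. Otherwise take one group
from each isomorphism class of locally compact groups of weight at most
$\lambda$. A space of weight at most $\lambda$ has at most
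$2^\lambda\leq\theta$ closed sets. This bounds the number of closed subgroups.
It also bounds the number of isomorphism classes, since such a group is given
by a locally closed subset of $[0,1]^\lambda$ and the closed graph of a
multiplication on it.

\smallskip
(2) \emph{If $R$ is a compact normal subgroup and $w(G/R)\leq\theta$, then at
most $\theta$ members of $\mathcal N$ contain $R$.}

Let $R\leq P\in\mathcal N$. In case (iii), the compact set $P/R$ is an
intersection of $\lambda$ open sets. Each of them can be replaced by a finite
union of members of a fixed base of $G/R$ of size at most $\theta$. This leaves
at most $\theta^\lambda=\theta$ possibilities.

In the other cases, take a base $\mathcal W$ of neighbourhoods of $R$ with
$|\mathcal W|\leq\theta$. For $W\in\mathcal W$, choose $P_W\in\mathcal N$ with
$R\leq P_W\subseteq W$; a product $QR$ with a small $Q\in\mathcal N$ will do.
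As $G/P$ has no small subgroups, $P$ contains some $P_W$. By (1), each $G/P_W$
has at most $\theta$ closed normal subgroups.

\smallskip
(3) \emph{If $(R_\xi)_{\xi<\eta}$ is a decreasing chain of compact subgroups
whose intersection lies in $P\in\mathcal N$, then some $R_\xi$ lies in $P$.}

By compactness, every open set containing $P$ contains some $R_\xi$. In cases
(i) and (ii), use again that $G/P$ has no small subgroups. In case (iii), use
that $P$ is an intersection of $\lambda$ open sets and that $\eta=\lambda^+$.

\smallskip
Call a continuous homomorphism $\rho\colon G\to U$ \emph{admissible} if
$U\in\mathcal U$ and $\ker\rho\in\mathcal N$. For $P\in\mathcal N$, the subgroup
\[
\Gamma(\rho,P)=\{(\rho(g),gP):g\in G\}\leq U\times G/P
\]
is closed, because $G\to G/P$ is perfect.

We define a decreasing chain $(R_\xi)_{\xi\leq\eta}$ of compact normal subgroups
with $w(G/R_\xi)\leq\theta$. Start with $R_0=N$ and take intersections at
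limits. Given $R_\xi$, consider all $P\in\mathcal N$ containing $R_\xi$, all
$U\in\mathcal U$, and all conjugacy classes of subgroups of $U\times G/P$ that
contain some $\Gamma(\rho,P)$ with $\rho$ admissible. Select one such $\rho$ for
each class. By (1) and (2), at most $\theta$ homomorphisms are selected. Let
$R_{\xi+1}$ be the intersection of their kernels with $R_\xi$.
Lemma~\ref{inter} gives the weight estimate at all stages. It remains to show
that $R=R_\eta$ is trivial.

Let $Q\in\mathcal N$. Choose an admissible $\rho\colon G\to U$ with kernel $Q$,
and put $P=RQ\in\mathcal N$. By (3), $P$ contains some $R_\xi$ with $\xi<\eta$.
Hence there is an admissible $\sigma\colon G\to U$, trivial on $R$, such that
some element $(u,hP)$ conjugates $\Gamma(\sigma,P)$ onto $\Gamma(\rho,P)$. Since
$(\sigma(h),hP)\in\Gamma(\sigma,P)$, the element $(u\sigma(h)^{-1},P)$ does the
same. After composing $\sigma$ with an inner automorphism of $U$, we may
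therefore assume that $\Gamma(\sigma,P)=\Gamma(\rho,P)$.

Consider the closed subgroup $M=\{g\in G:\rho(g)=\sigma(g)\}$. For each $g\in G$
there is $g'\in gP=gRQ$ with $\rho(g')=\sigma(g)$. Thus some $r\in R$ satisfies
\[
\rho(gr)=\sigma(g)=\sigma(gr).
\]
This shows that $MR=G$. Since $R\leq N$ and $N$ is superfluous, $M=G$. So
$\rho=\sigma$, and $R\leq Q$. As $Q\in\mathcal N$ was arbitrary, $R$ is trivial.
\end{proof}

Proposition~\ref{bound} proves Theorem~\ref{ThB}(b) and the upper bounds for
$w(G)$ in (a) and (c). The other inequalities in (a) hold because
$\ell(G)\leq d(G)\leq\varphi(G)$ and the trivial subgroup is superfluous.
Combining (b) with Lemma~\ref{super}(b), we also obtain
\begin{equation}\label{cq}
w(G/P)\leq\varphi(G)\quad\text{for every compact quotient group }G/P.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThC}]
We have $\ell(G)=\omega<\kappa\leq w(G)=\varphi(G)$. By
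Proposition~\ref{supports}, $H_\Sigma$ is a proper dense subgroup of density
$\kappa$. It contains the closure in $G$ of each of its countable subsets, so
it is $\omega$-bounded.
\end{proof}

\subsection{The Almost Connected Case}

\begin{proof}[Proof of the formula in Theorem \ref{ThB}(c)]
The group $G$ is $\sigma$-compact. By Lemma~\ref{small}, it has a compact normal
subgroup $K$ with $w(G/K)=\omega$. The subgroup $Z\cap K$ is superfluous by
Lemma~\ref{super}(c), and Lemma~\ref{inter} gives
\[
\varphi(G)\leq w(G/(Z\cap K))\leq w(G/Z).
\]

For the converse, put $\kappa=\varphi(G)$ and $L=\overline{[G_0,G_0]}$. The group
$G/Z$ is locally compact and $\sigma$-compact, so its weight equals its
pseudocharacter. It maps continuously and injectively into
$G/Z(G_0)\times G/L$. It therefore suffices to show that both factors have
weight at most $\kappa$.

Let $C$ be the centralizer of $K\cap G_0$ in $G_0$; it is closed and normal in
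$G$. By \cite[Theorem~2]{Iwa}, a connected group is the product of any compact
normal subgroup and its centralizer. Hence $G_0=(K\cap G_0)C$. It follows that
$G/C$ is compact and that $K\cap C\leq Z(G_0)$. By Lemma~\ref{inter} and
\eqref{cq},
\[
w(G/Z(G_0))\leq w(G/(K\cap C))\leq w(G/C)\leq\kappa.
\]

Next, the compact group $F=G/G_0$ acts continuously on the connected abelian
group $A=G_0/L$, and hence on $\widehat A$. The latter is the product of its
identity component $W\cong\mathbb R^n$ and a discrete group. Let
$p\colon\widehat A\to W$ be the projection, and average it with respect to
normalized Haar measure:
\[
\overline p(x)=\int_F f\cdot p(f^{-1}\cdot x)\,df.
\]
Then $\overline p$ is an $F$-equivariant homomorphism which is the identity on
$W$. Its kernel $D$ is thus an invariant discrete complement of $W$.
Consequently, $V=D^\perp\cong\mathbb R^n$ is normal in $G/L$, and
$A/V\cong\widehat D$ is compact. So $(G/L)/V$ is compact, and \eqref{cq} yields
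$w(G/L)=w(V)\cdot w((G/L)/V)\leq\kappa$.
\end{proof}

\subsection{The Abelian Case}

\begin{proof}[Proof of Theorem \ref{ThB}(d)]
Write $G=\mathbb R^n\times G_1$, where $G_1$ has a compact open subgroup $K$.
Put $X=\widehat G$ and $Y_0=K^\perp$. Then $Y_0$ is open in $X$, we have
$X/Y_0\cong\widehat K$, and $w(Y_0)=w(G/K)\leq\ell(G)$.

Lift a maximal independent set of elements of infinite order of $X/Y_0$ to $X$,
and let $D_0$ be the subgroup generated by the lifts. Then $D_0\cap Y_0=\{0\}$
and $X/(Y_0+D_0)$ is a torsion group. The dual of $K_0$ is $\widehat K$ modulo
torsion, so $|D_0|+\omega=w(K_0)=w(G_0)$.

For each prime $p$, the subgroup $X[p]=\{x:px=0\}$ is the dual of
$G/\overline{pG}$. Choose $D_p$ with $X[p]=(X[p]\cap Y_0)\oplus D_p$. Then
\[
|D_p|\leq w(G/\overline{pG})\leq\ell(G)+|D_p|.
\]
Hence the right-hand side of the formula in (d) equals
\[
\kappa=\ell(G)+|D_0|+\sup_p|D_p|.
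\]
The subgroups $D_0$ and $D_p$ are discrete, so their duals are compact quotients
of $G$. Now \eqref{cq} and $\ell(G)\leq\varphi(G)$ give $\kappa\leq\varphi(G)$.

The open subgroup $Y=Y_0+D_0+\sum_pD_p$ has weight at most $\kappa$. It contains
all elements of prime order, and $X/Y$ is torsion. So $Y$ meets every non-zero
subgroup of $X$ non-trivially. The subgroup $N=Y^\perp$ is compact, and
$w(G/N)=w(Y)\leq\kappa$. If $M$ is a closed subgroup with $M+N=G$, then
$M^\perp\cap Y=\{0\}$, whence $M^\perp=\{0\}$ and $M=G$. Thus $N$ is superfluous
and $\varphi(G)\leq\kappa$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of the converse in Theorem \ref{ThB}(a)]
Let $A$ and $V$ be discrete Boolean groups of cardinalities $\lambda$ and $\mu$.
Since $|\Hom(A,V)|=\mu^\lambda$, we can choose a subgroup $B\leq\Hom(A,V)$ of
cardinality $\nu$; give it the discrete topology. The formula
$b(a,\psi)(f)=\psi(f(a))$ defines a continuous bi-additive map
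$b\colon A\times\widehat V\to\widehat B$. Equip the space
$G=A\times\widehat V\times\widehat B$ with the multiplication
\[
(a,\psi,z)(a',\psi',z')=(a+a',\ \psi+\psi',\ z+z'+b(a,\psi')).
\]
This is a locally compact group with $\ell(G)=\lambda$ and $w(G)=\nu$.

The compact subgroup $\widehat B$ is central, and $b(a,\psi)$ is the commutator
of $(a,0,0)$ and $(0,\psi,0)$. No non-zero $f\in B$ is annihilated by all the
$b(a,\psi)$, so these elements generate a dense subgroup of $\widehat B$. By
Lemma~\ref{super}(c), $\widehat B$ is superfluous. Therefore
$\varphi(G)\leq w(A\times\widehat V)=\mu$. As $\widehat V$ is a compact quotient
of $G$, equality follows from \eqref{cq}.
\end{proof}

\section{Density of Closed Subgroups}\label{s4}

\subsection{Proof of Theorem \ref{ThD}}

We adapt the construction of countably compact HFD groups due to Hajnal and
Juh\'asz \cite{HJ}; Szeptycki and Tomita \cite{ST} obtained such groups from
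random reals. Here the generic matrix is made triangular, and the argument is
carried out at every height.

In the ground model $\mathbf V$, put $I_\delta=\delta\times\omega_1$ for
$\delta\leq\kappa$, and $I=I_\kappa$. We regard successor ordinals as having
cofinality $1$. Let
\[
S=\{\delta:0<\delta<\kappa,\ \cof(\delta)\leq\omega\}\cup\{\kappa\},
\qquad J=S\times\kappa,
\]
and call $h(\delta,\xi)=\delta$ the \emph{height} of $(\delta,\xi)\in J$. Let
$c\colon J\times I\to2$ be generic for the poset of finite partial functions.
We work in $\mathbf V[c]$, where cofinalities are preserved and
$\mathfrak c=\kappa$.

We use the usual properties of Cohen forcing \cite{Kun}. A countable subset of
a ground model set is covered by a countable ground model set. It also belongs
to $\mathbf V[c\res(J\times C)]$ for some countable $C\subseteq I$ in
$\mathbf V$, and the remaining part of $c$ is generic over this model.

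For each $\delta\in S$, list all functions from countable subsets of $I_\delta$
to $2$ as $\{r_j:h(j)=\delta\}$. Define $x_j\in2^I$ by
\[
x_j(i)=
\begin{cases}
r_j(i)&\text{if }i\in\dom r_j,\\
c(j,i)&\text{if }i\in I_{h(j)}\setminus\dom r_j,\\
0&\text{otherwise.}
\end{cases}
\]
For finite $s\subseteq J$, put $x_s=\sum_{j\in s}x_j$. Let $E\leq2^I$ be the
group of all these sums, and set
\[
E_\delta=\{x\in E:x\text{ vanishes outside }I_\delta\},
\qquad G=\bigcup_{\delta<\kappa}E_\delta.
\]
Each $E_\delta$ is closed in $E$. Every finite function from $I$ to $2$ is some
$r_j$ with $h(j)<\kappa$, so $G$ is dense in $2^I$.

Suppose that some $j\in s$ has height greater than $\beta$. Outside a countable
ground model set of points $i\in\{\beta\}\times\omega_1$, the value $x_s(i)$ is
the non-empty sum of the bits $c(j,i)$ with $j\in s$ and $h(j)>\beta$. By
genericity, one of these values is $1$. Hence the $x_j$ are linearly
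independent, and
\[
E_\delta=\{x_s:h(j)\leq\delta\text{ for all }j\in s\}.
\]
In particular, $E/G$ and all the quotients $E_{\beta+1}/E_\beta$ with
$\beta<\kappa$ are infinite, and
\begin{equation}\label{cont}
G\cap E_\delta=\bigcup_{\beta<\delta}E_\beta
\qquad\text{if }\delta\leq\kappa\text{ and }\cof(\delta)>\omega.
\end{equation}

For $0<\gamma\leq\kappa$, call a subset of $E$ \emph{$\gamma$-large} if it meets
infinitely many cosets of $E_\beta$ for every $\beta<\gamma$. Observe that
\begin{itemize}
\item[$(*)$] a $\delta$-large set contains a countable $\gamma$-large set if
$0<\gamma<\delta$, and also if $\gamma=\delta$ and $\cof(\delta)\leq\omega$.
\end{itemize}

\begin{lemma}\label{hfd}
Let $0<\gamma\leq\kappa$ and $Y\subseteq E$. There are countable sets
$Y'\subseteq Y$ and $C\subseteq I_\gamma$ with the following property. If
$x\in2^I$, and $\{y\in Y:y\res F=x\res F\}$ contains a countable $\gamma$-large
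set for every finite $F\subseteq C$, then $x\res I_\gamma$ is an accumulation
point of $\{y\res I_\gamma:y\in Y'\}$.
\end{lemma}

\begin{proof}
We first show that a countable $\gamma$-large set $A=\{x_s:s\in T\}$ has dense
projection to $2^{I_\gamma\setminus C_A}$ for some countable $C_A$. Choose a
countable $C_A\subseteq I$ in $\mathbf V$ such that
$T\in\mathbf V[c\res(J\times C_A)]$ and $\dom r_j\subseteq C_A$ for all
$j\in\bigcup T$.

Let $F\subseteq I_\gamma\setminus C_A$ be finite, let $\varepsilon\in2^F$, and take
$\beta<\gamma$ with $F\subseteq I_{\beta+1}$. Since $A$ is $\gamma$-large,
infinitely many $j\in\bigcup T$ have height greater than $\beta$. Given a finite
condition on $J\times(I\setminus C_A)$, choose such a $j$ not mentioned in it, and
choose $s\in T$ containing $j$. For $i\in F$, the value $x_s(i)$ is the sum of
the bits $c(j',i)$ with $j'\in s$ and $i\in I_{h(j')}$. One of these is the
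undecided bit $c(j,i)$. We can therefore extend the condition so that the sums
equal $\varepsilon(i)$ for all $i\in F$. The conditions obtained in this way
form a dense set belonging to $\mathbf V[c\res(J\times C_A)]$. Hence some member
of $A$ extends $\varepsilon$, as claimed.

Now put $C_0=\emptyset$. Given $C_n$, consider the finite partial functions
$\sigma$ from $C_n$ to $2$ for which $\{y\in Y:\sigma\subseteq y\}$ contains a
countable $\gamma$-large set, and select one such set $A_\sigma$ for each of
them. Obtain $C_{n+1}$ by adding all the sets $C_{A_\sigma}\cap I_\gamma$ to $C_n$.
Let $C=\bigcup_nC_n$, and let $Y'$ be the union of all selected sets.

If $x$ is as in the statement and $F\subseteq C$ is finite, then
$\{y\in Y':y\res F=x\res F\}$ projects densely to $2^{I_\gamma\setminus C}$. Since
$I_\gamma\setminus C$ is infinite, the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThD}]
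\emph{Countable compactness.}
Let $Y\subseteq E$ be countably infinite. Take the least $\delta\leq\kappa$ such
that some coset of $E_\delta$ contains infinitely many points of $Y$. After
shrinking and translating $Y$, we may assume that $Y\subseteq E_\delta$. Then
$\delta>0$, and every infinite subset of $Y$ is $\delta$-large. By
\eqref{cont} and minimality, $\delta\in S$.

Apply Lemma~\ref{hfd} with $\gamma=\delta$ to obtain $C$. By compactness, there
is $r\in2^C$ which agrees on each finite set with infinitely many members of $Y$.
Choose $j$ of height $\delta$ with $r_j=r$. Both $x_j$ and the members of $Y$
vanish outside $I_\delta$, so the lemma shows that $x_j$ is an accumulation point
of $Y$. Thus $E$ is countably compact. So is $G$, because each of its countable
subsets lies in a closed subgroup $E_\delta\leq G$ of $E$.

\smallskip
\emph{Countable tightness.}
Let $Y\subseteq G$ and $0\in\overline Y\setminus Y$. Take the least
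$\delta\leq\kappa$ such that $Y\cap U$ meets only finitely many cosets of
$E_\delta$ for some neighbourhood $U$ of $0$. These cosets are closed, so we may
shrink $U$ and assume that $Y\subseteq E_\delta$. Then $\delta>0$, and $Y$ meets
every neighbourhood of $0$ in a $\delta$-large set.

If $\cof(\delta)\leq\omega$, then $(*)$ and Lemma~\ref{hfd} with $\gamma=\delta$
give $0\in\overline{Y'}$. Otherwise, use $(*)$, Lemma~\ref{hfd} and \eqref{cont} to
choose ordinals $0<\gamma_0<\gamma_1<\dots<\delta$ and countable sets
$Y_n\subseteq Y\cap E_{\gamma_{n+1}}$ such that $0$ is in the closure of the
projection of $Y_n$ to $2^{I_{\gamma_n}}$. Put $\gamma=\sup_n\gamma_n$. For finite
$F\subseteq I$, choose $n$ with $F\cap I_\gamma\subseteq I_{\gamma_n}$. Some
$y\in Y_n$ vanishes on $F\cap I_\gamma$, and hence on $F$. So $0$ is in the closure
of the countable set $\bigcup_nY_n$.

\smallskip
\emph{The spectrum $\cd(G)$.}
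Let $L\leq G$ be infinite. Take the least $\delta\leq\kappa$ such that
$L'=L\cap E_\delta$ has finite index in $L$. Then $\delta>0$ and $d(L)=d(L')$, since
$L'$ is open in $L$. Each non-empty open subset of $L'$ contains a coset of a
subgroup of finite index, and is therefore $\delta$-large. For every $\gamma$
allowed in $(*)$, Lemma~\ref{hfd} gives a countable $Y_\gamma\subseteq L'$ whose
projection to $2^{I_\gamma}$ is dense in the projection of $L'$.

If $\cof(\delta)\leq\omega$, then $Y_\delta$ is dense in $L'$. If
$\cof(\delta)>\omega$, the union of the $Y_\gamma$ over a cofinal subset of $\delta$
is dense, so $d(L')\leq\cof(\delta)$. In this case, by \eqref{cont}, a subset of
$L'$ of size less than $\cof(\delta)$ lies in some $E_\beta$ with $\beta<\delta$, and
is not dense in $L'$. Thus $d(L)=\max\{\omega,\cof(\delta)\}$ is regular. For each
regular infinite $\tau\leq\kappa$, the closed subgroup $L=G\cap E_\tau$ has
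$\delta=\tau$ and so has density $\tau$. This proves (a).

\smallskip
\emph{The spectrum $\dd^*(E)$.}
Let $L$ be a dense subgroup of $E$. Suppose that its image in $E/G$ is infinite.
Then each non-empty open subset of $L$ meets infinitely many cosets of $G$, and
hence contains a countable $\kappa$-large set. By Lemma~\ref{hfd} with
$\gamma=\kappa$, the group $L$ is separable.

Suppose instead that the image is finite. Then each subset of $L$ of size less
than $\kappa$ lies in finitely many cosets of a single $E_\beta$ with
$\beta<\kappa$. Their union is a proper closed subset of $E$. Hence
$d(L)=\kappa=|E|$. The subgroups $L=E$ and $L=G$ realize the two cases, which
proves (b).
\end{proof}

\subsection{Independence}

In the opposite direction, the argument of \cite[Proposition~3.14]{PZ} needs no
compactness assumption once countable powers of cardinals are small.

\begin{proposition}\label{gch}
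Assume that $\lambda^\omega<\tau$ whenever $\tau$ is singular and $\lambda<\tau$; this
holds, for instance, under $\mathbf{GCH}$. Then $\cd(G)$ is an interval for every
infinite topological group $G$ of countable tightness.
\end{proposition}

\begin{proof}
Let $\omega\leq\tau\leq\kappa\in\cd(G)$. By \cite[Corollary~3.11]{PZ}, all regular
infinite cardinals up to $\kappa$ belong to $\cd(G)$. So let $\tau$ be singular.
Choose closed subgroups $L_i$, $i<\cof(\tau)$, whose densities are below $\tau$
and cofinal in it. The closed subgroup $H$ that they generate has density at
most $\tau$.

Suppose that $d(H)=\lambda<\tau$. By countable tightness, $H$ is a union of at
most $\lambda^\omega$ separable subspaces, each of weight at most $\mathfrak c$.
Every subspace of $H$ then has density at most $\lambda^\omega<\tau$, contrary to
the choice of the $L_i$. Hence $d(H)=\tau$.
\end{proof}

On the other hand, apply Theorem~\ref{ThD} with $\kappa=\aleph_{\omega+1}$ over a
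model of $\mathbf{GCH}$. The resulting group $G$ satisfies
\[
\cd(G)=\{\aleph_n:n<\omega\}\cup\{\aleph_{\omega+1}\}.
\]
Together with Proposition~\ref{gch}, this proves the independence announced in
the introduction. Our example is not $\omega$-bounded, and the remaining half of
\cite[Question~3.19]{PZ} stays open.

\begin{question}[Peng--Zhou]
Does $\mathbf{ZFC}$ prove that $\cd(G)$ is an interval whenever $G$ is an infinite
$\omega$-bounded group of countable tightness?
\end{question}

\end{document}
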